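\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of ill-posedness and mass concentration]{The aggregation equation with power-law kernels: a short proof of ill-posedness and mass concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of H.~Dong's theorems on the aggregation equation $u_t+\Div(uv)=0$, $v=-\nabla K*u$, with $K(x)=|x|^\alpha$ and $0<\alpha<2$: the equation is ill-posed in the critical space $L_{p_s}(\bR^d)$, $p_s=d/(d+\alpha-2)$, and mass can concentrate instantaneously for data in $L_p(\bR^d)$, $p<p_s$. The proof consists of the divergence theorem and one explicit test function, and uses no flow map. It shows that a radially symmetric solution has a Dirac mass at the origin at all positive times whenever $\int|x|^{\alpha-2}\,d\mu_0=\infty$, a condition which is also necessary. The same velocity formula gives a short proof of Dong's characterization of first-kind similarity solutions.
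\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the aggregation equation
\begin{equation}\label{Agg}
u_t+\Div(uv)=0,\quad v=-\nabla K*u,\quad K(x)=|x|^\alpha,
\end{equation}
for $x\in\bR^d$ and $t>0$, where $d\ge2$, $0<\alpha<2$, and the initial datum is a probability measure $\mu_0$. Equations of this form describe swarms and granular media. For finite-time blowup and for the theory of measure-valued solutions, see \cite{BCL} and \cite{CDFLS}.

Bertozzi, Laurent and Rosado \cite{BLR} established local well-posedness in $\cP_2(\bR^d)\cap L_p(\bR^d)$ for $p>p_s:=d/(d+\alpha-2)$. For $\alpha=1$ and $p<p_s$, they found data from which a Dirac mass forms at once, and they conjectured the same for general $\alpha$. Dong \cite{Do1} proved the conjecture, and showed that \eqref{Agg} is also ill-posed at $p=p_s$. His proof writes the velocity in polar coordinates and derives the monotonicity, positivity and asymptotics of the resulting angular kernel. It then represents the solution by a flow map, bounds the velocity from below by its initial value, and treats the critical and supercritical data by separate ordinary differential inequalities. Later, Bertozzi, Garnett and Laurent \cite{BGL} showed that a Dirac mass forms at once even for Dong's critical data, and for radially decreasing data which are more singular. Their argument is also Lagrangian. It rests on their theory of radially decreasing solutions, which in turn uses Dong's kernel lemma.

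Our purpose is to obtain the ill-posedness and concentration theorems of \cite{Do1} directly from the weak form of the equation. With $\beta=2-\alpha$, we prove that every radially symmetric solution satisfies
\begin{equation}\label{eq1.2}
\mu_T(\{0\})\ge r^\beta\left(\int_{\bR^d}\frac{d\mu_0(x)}{\max\{r,|x|\}^{\beta}}-\frac NT\right)
\quad\text{for all } r,T>0,
\end{equation}
where $N=N(d,\alpha)$. If $\int|x|^{-\beta}\,d\mu_0=\infty$, the right-hand side is positive for small $r$. This integral diverges for both the critical and the supercritical data of \cite{Do1}, so the two cases are settled together; see Theorems \ref{thm1} and \ref{thm2}. We have not found \eqref{eq1.2}, or the resulting criterion for general radial data, in the literature.

The proof has two steps. First, the divergence theorem expresses the velocity through the means of $\Delta K$ over balls. Since $\Delta K$ is a positive power function, the lower bound we need is then the triangle inequality (Lemma \ref{lem1}). Second, we test the equation with a function whose support shrinks to the origin at time $T$. The shrinking costs a term linear in a certain quantity $G(t)$, the attraction gains a term quadratic in $G(t)$, and completing the square gives \eqref{eq1.2}. No angular integral is computed, and no trajectory, comparison principle or monotonicity of the solution is used.

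Each of these devices has precedents. The divergence theorem is used in this way in mass comparison arguments for radial aggregation-diffusion equations; see Kim and Yao \cite{KY}. Truncated moments at a fixed scale are used to detect concentration in the diffusive problem in \cite{BBKL,KKL}. Quadratic lower bounds for the growth of a singular moment are familiar from the work of C\'ordoba, C\'ordoba and Fontelos \cite{CCF}, and the symmetry used in \eqref{eq2.8} also underlies Elgindi's model equation in \cite{El}. Completing the square along a path in space-time is how Li and Yau \cite{LY} integrate their differential Harnack inequality.

Dong \cite{Do1} also characterized the radially symmetric first-kind similarity solutions for $K(x)=|x|$ and $d\ge3$. In Section \ref{sec3} we deduce this from Lemma \ref{lem1} and the superharmonicity of $|x|^{-1}$.

We close this section with notation, which agrees with that of \cite{Do1}. The open ball and the sphere of radius $r$ about the origin are $B_r$ and $S_r$, with volume $|B_r|$ and area $|S_r|$, and $\omega_d=|S_1|$. The set of probability measures on $\bR^d$ is $\cP(\bR^d)$, and $\cP_2(\bR^d)$ consists of those with finite second moment. The image of $\mu$ under $x\mapsto|x|$ is $\hat\mu$. When $\alpha>1$, all measures are understood to have a finite moment of order $\alpha-1$, which is needed to define $v$. Throughout,
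$$
\beta=2-\alpha\in(0,2),\qquad \kappa=\frac{\alpha(d-\beta)}{2^\beta d},\qquad N=\frac2{\kappa\beta}.
$$

\section{Ill-posedness and instantaneous concentration}\label{sec2}

In this section we prove the following theorem, which contains Theorems 2.1, 4.1 and 4.2 of \cite{Do1}. The Dirac mass in case i) was first found in \cite{BGL}.

\begin{theorem}[Ill-posedness and instantaneous concentration]\label{thm1}
Let $d\ge2$ and $\alpha\in(0,2)$. Let $u_0$ be one of the following functions, with $L$ chosen so that $u_0$ has mass one.

i) For $k\in(1/p_s,1)$,
$$
u_0(x)=\frac{L}{|x|^{d+\alpha-2}(-\log|x|)^k}1_{|x|\le1/2}\in\cP_2(\bR^d)\cap L_{p_s}(\bR^d).
$$

ii) For $\epsilon\in(0,2-\alpha)$ and any $1\le p<d/(d+\alpha-2+\epsilon)$,
$$
u_0(x)=\frac{L}{|x|^{d+\alpha-2+\epsilon}}1_{|x|\le1/2}\in\cP_2(\bR^d)\cap L_p(\bR^d).
$$

Then every radially symmetric weakly continuous measure-valued solution $(\mu_t)$ of \eqref{Agg} with datum $u_0$ satisfies $\mu_t(\{0\})>0$ for all $t>0$. In particular, for no $t>0$ does $\mu_t$ have a density in $L_{p_s}(\bR^d)$.
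\end{theorem}

The condition $\epsilon<2-\alpha$ says exactly that the function in ii) is integrable. For $\alpha\ge1$, and in particular for $K(x)=|x|$, it is shown in \cite{CDFLS} that each datum in $\cP_2(\bR^d)$ has a unique global measure-valued (gradient flow) solution. By uniqueness, that solution is radially symmetric if the datum is, so Theorem \ref{thm1} applies to it.

We use only the following property of solutions.

\begin{definition}\label{def1}
A \emph{radial solution} of \eqref{Agg} is a weakly continuous family of radially symmetric measures $\mu_t\in\cP(\bR^d)$ such that, with $v=-\nabla K*\mu_t$,
\begin{equation}\label{eq2.1}
\int\varphi(\tau,\cdot)\,d\mu_\tau-\int\varphi(0,\cdot)\,d\mu_0
=\int_0^\tau\!\!\int(\varphi_t+v\cdot\nabla\varphi)\,d\mu_t\,dt
\end{equation}
for every $\tau>0$ in the interval of existence and every $\varphi\in C_c^\infty([0,\tau]\times\bR^d)$ such that $\nabla\varphi$ vanishes in a neighborhood of $\{x=0\}$.
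\end{definition}

Weakly continuous distributional solutions satisfy \eqref{eq2.1}. By the chain rule, so do solutions given by a flow map, as in \cite{Do1,BGL}. The velocity near the origin, which may be unbounded if $\alpha<1$, plays no role.

Theorem \ref{thm1} is a special case of the next result.

\begin{theorem}\label{thm2}
Let $d\ge2$, $\alpha\in(0,2)$, and let $(\mu_t)_{t\ge0}$ be a radial solution of \eqref{Agg}. Then \eqref{eq1.2} holds. Consequently, if
\begin{equation}\label{eq2.2}
I:=\int_{\bR^d}|x|^{-\beta}\,d\mu_0(x)\in(0,\infty],
\end{equation}
then $\mu_T(\{0\})>0$ for every $T>N/I$.
\end{theorem}

We begin with the velocity.

\begin{lemma}\label{lem1}
Let $\mu\in\cP(\bR^d)$ be radially symmetric. Then for $x\ne0$ we have $(\nabla K*\mu)(x)=a(|x|)\,x$, where
\begin{equation}\label{eq2.3}
a(\rho)=\frac{\alpha(d-\beta)}{d}\int_{\bR^d}\left(\frac1{|B_\rho|}\int_{B_\rho}\frac{dz}{|z-y|^{\beta}}\right)d\mu(y).
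\end{equation}
In particular,
\begin{equation}\label{eq2.4}
a(\rho)\ge\kappa\int_{|y|\ge\rho}|y|^{-\beta}\,d\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla K(z)|=\alpha|z|^{1-\beta}$ and $\Delta K(z)=\alpha(d-\beta)|z|^{-\beta}$. Since $\beta<d$, the function $|\nabla K(z-y)|$ is integrable with respect to $d\sigma(z)\,d\mu(y)$ on $S_\rho\times\bR^d$. By symmetry, the convolution therefore converges absolutely at each point of $S_\rho$, and has the form $a(\rho)x$ there. For every $y$, the divergence theorem gives
\begin{equation}\label{eq2.5}
\int_{S_\rho}\nabla K(z-y)\cdot\frac z\rho\,d\sigma(z)=\alpha(d-\beta)\int_{B_\rho}\frac{dz}{|z-y|^{\beta}}.
\end{equation}
(Apply it to $(|z-y|^2+\delta)^{\alpha/2}$ and let $\delta\searrow0$, using dominated convergence.) Integrate \eqref{eq2.5} against $d\mu(y)$. The left-hand side becomes $\rho\,a(\rho)|S_\rho|=d\,a(\rho)|B_\rho|$, which proves \eqref{eq2.3}. Finally, $|z-y|\le2|y|$ when $|z|<\rho\le|y|$, and \eqref{eq2.4} follows.
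\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\chi\in C_c^\infty((1,\infty))$ with $0\le\chi\le1$, and set
\begin{equation}\label{eq2.6}
\eta(s)=\beta\int_s^\infty\chi(\xi)\,\xi^{-\beta-1}\,d\xi,\quad s\ge0.
\end{equation}
This is a smooth, compactly supported substitute for $\min\{1,s^{-\beta}\}$. It is constant on $[0,1]$, and $0\le\eta\le1$. For $0\le t<T$, define
$$
\varphi(t,x)=\eta\left(\frac{|x|}{\ell(t)}\right),\qquad
\ell(t)=r\left(1-\frac tT\right)^{2/\beta},
$$
and put $g=-x\cdot\nabla\varphi$ and $G(t)=\int g\,d\mu_t$. Then
\begin{equation}\label{eq2.7}
0\le g\le\frac{\beta\ell^\beta}{|x|^{\beta}},\qquad
\varphi_t=\frac{\ell'}{\ell}\,g=-\frac{2g}{\beta(T-t)}.
\end{equation}
By Lemma \ref{lem1} applied to $\mu_t$, we have $v\cdot\nabla\varphi=a(|x|)\,g$. Using \eqref{eq2.4}, then the upper bound for $g$, and then the symmetry in $x$ and $y$, we get
\begin{align}
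\int v\cdot\nabla\varphi\,d\mu_t
&\ge\kappa\iint_{|y|\ge|x|}g(t,x)\,|y|^{-\beta}\,d\mu_t(y)\,d\mu_t(x)\nonumber\\
&\ge\frac{\kappa}{\beta\ell^\beta}\iint_{|y|\ge|x|}g(t,x)\,g(t,y)\,d\mu_t(y)\,d\mu_t(x)
\ge\frac{\kappa\,G^2}{2\beta\ell^\beta}.\label{eq2.8}
\end{align}
Write $Z=G/(T-t)$ and $b=\kappa T^2/(2r^\beta)$. Since $\ell^\beta=r^\beta(T-t)^2/T^2$, it follows from \eqref{eq2.7} and \eqref{eq2.8} that
$$
\int(\varphi_t+v\cdot\nabla\varphi)\,d\mu_t\ge\frac{bZ^2-2Z}{\beta}\ge-\frac1{\beta b}=-\frac{Nr^\beta}{T^2}.
$$
Hence, by \eqref{eq2.1}, for every $\tau\in(0,T)$,
\begin{equation}\label{eq2.9}
\int\varphi(\tau,\cdot)\,d\mu_\tau\ge\int\eta(|x|/r)\,d\mu_0(x)-\frac{Nr^\beta}{T}.
\end{equation}

As $\tau\nearrow T$, the support of $\varphi(\tau,\cdot)$ shrinks to the origin, and $\varphi\le1$. By weak continuity, the upper limit of the left-hand side of \eqref{eq2.9} is at most $\mu_T(\overline{B_\delta})$ for every $\delta>0$, and so at most $\mu_T(\{0\})$. Now let $\chi\nearrow1$ on $(1,\infty)$. Then $\eta(s)\nearrow\min\{1,s^{-\beta}\}$, and we obtain \eqref{eq1.2}. The last assertion follows because the integral in \eqref{eq1.2} increases to $I$ as $r\searrow0$.
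\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In case i),
$$
\int u_0^{p_s}\,dx=L^{p_s}\omega_d\int_0^{1/2}\frac{d\rho}{\rho(-\log\rho)^{kp_s}}<\infty,\qquad
I=L\omega_d\int_0^{1/2}\frac{d\rho}{\rho(-\log\rho)^{k}}=\infty.
$$
In case ii), $u_0\in L_p(\bR^d)$ because $p(d+\alpha-2+\epsilon)<d$, and
$$
I=L\omega_d\int_0^{1/2}\rho^{-1-\epsilon}\,d\rho=\infty.
$$
In both cases Theorem \ref{thm2} gives $\mu_t(\{0\})>0$ for all $t>0$, so $\mu_t$ has no density.
\end{proof}

The two remarks below are not needed for the theorems.

\begin{remark}
The time $N/I$ is sharp up to a constant factor. In particular, concentration at the origin is instantaneous only if $I=\infty$. To see this, suppose $I<\infty$, fix $r>0$, and put $J(t)=\int\max\{r,|x|\}^{-\beta}\,d\mu_t$. The mean over $B_\rho$ in \eqref{eq2.3} is at most its value $\frac d{d-\beta}\rho^{-\beta}$ at $y=0$, and is at most $(2/|y|)^\beta$ if $|y|\ge2\rho$. Thus $a(\rho)\le2^\beta\alpha J(t)$ for $\rho\ge r$. Taking $\varphi=r^{-\beta}\eta(|x|/r)$ in \eqref{eq2.1} and letting $\chi\nearrow1$, we find
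$$
J(\tau)\le I+N_1\int_0^\tau J(t)^2\,dt,\qquad N_1=2^\beta\alpha\beta.
$$
Therefore $J(\tau)\le I/(1-N_1I\tau)$ for $\tau<1/(N_1I)$. Letting $r\searrow0$ shows that $\mu_\tau(\{0\})=0$ for such $\tau$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm2} uses only that $\nabla K(z)$ is a positive multiple of $z|z|^{-\beta}$ with $0<\beta<d$. With a different constant $N$, it applies equally to the attractive kernels $-|x|^\alpha$, $2-d<\alpha<0$, of \cite[Remark 4.3]{Do1}, and to $\log|x|$ when $d\ge3$.
\end{remark}

\section{Similarity solutions}\label{sec3}

In this section $K(x)=|x|$, so that $\beta=1$. A radial solution on an interval $[0,T)$ is a \emph{first-kind similarity solution} if $\mu_t$ is the image of $\mu_0$ under a dilation $x\mapsto R(t)x$, where $R>0$ and $R(0)=1$. Such solutions were studied in \cite{BCL}. The following is Theorem 3.1 of \cite{Do1}.

\begin{theorem}[Characterization of similarity solutions]\label{thm3}
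Let $d\ge3$ and $K(x)=|x|$. If $(\mu_t)$ is a radially symmetric first-kind similarity solution, then $\hat\mu_0=m_0\delta_0+m_1\delta_{\rho_1}$ for some $m_0,m_1\ge0$ and $\rho_1>0$.
\end{theorem}

As in \cite{Do1}, we compare the velocities at two radii. That only the monotonicity of $a$ matters here was observed by Dong in \cite{Do2}, where other values of $\alpha$ are treated as well. Formula \eqref{eq2.3} yields this monotonicity without any study of angular integrals.

\begin{lemma}\label{lem2}
Let $d\ge3$, $K(x)=|x|$, and let $\mu$ and $a$ be as in Lemma \ref{lem1}. If $0<\rho_1<\rho_2$ and $\mu(B_{\rho_2})>0$, then $a(\rho_1)>a(\rho_2)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume $\mu_0\ne\delta_0$, and then $R$ is continuous by weak continuity. Let $a$ correspond to $\mu_0$. We first check that $a$ is constant $\hat\mu_0$-a.e.\ on $(0,\infty)$, a fact which goes back to \cite{BCL}. By homogeneity, $v(t,R(t)x)=-a(|x|)x$, and $\rho\,a(\rho)\le1$ since $|\nabla K|\le1$. Let $f\in C_c^\infty([0,\infty))$ be constant near $0$. Taking $\varphi=f(|x|)$ in \eqref{eq2.1} and letting $\tau\searrow0$, we get
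$$
(R(\tau)-1)\left(\int\rho f'\,d\hat\mu_0+o(1)\right)=-\tau\left(\int\rho f'a\,d\hat\mu_0+o(1)\right).
$$
One choice of $f$ with $\int\rho f'\,d\hat\mu_0\ne0$ shows that $\lambda=-R'(0+)$ exists. Since $f'$ can be any function in $C_c^\infty((0,\infty))$, we conclude that $a=\lambda$ holds $\hat\mu_0$-a.e.\ on $(0,\infty)$.

If the theorem failed, there would thus be points $0<\rho_1<\rho_2$ in the support of $\hat\mu_0$ with $a(\rho_1)=a(\rho_2)=\lambda$. Since $\rho_1$ lies in the support, $\mu_0(B_{\rho_2})>0$. This contradicts Lemma \ref{lem2}.
\end{proof}

It remains to verify the lemma.

\begin{proof}[Proof of Lemma \ref{lem2}]
Fix $y$. The function $|z-y|^{-1}$ is superharmonic in $z$, and it is not harmonic in any neighborhood of $y$. Indeed, its Laplacian is $-(d-3)|z-y|^{-3}$ if $d>3$, and $-4\pi\delta_y$ if $d=3$. Its mean $m(\rho)$ over $S_\rho$ is therefore non-increasing in $\rho$, and strictly decreasing for $\rho>|y|$. Its mean over $B_\rho$ equals
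$$
d\int_0^1m(s\rho)\,s^{d-1}\,ds.
$$
This quantity is at least as large at $\rho_1$ as at $\rho_2$, and is strictly larger if $|y|<\rho_2$. Integrating against $d\mu(y)$ and using \eqref{eq2.3} completes the proof.
\end{proof}

\end{document}
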